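# Specialization of rational functions of prime degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $K$ be a complete field of characteristic $0$ and residue characteristic $p$. We determine the minimal semi-stable models of the covers $\mathbf P^1_K\to\mathbf P^1_K$ of degree $p$, and we count the covers with given branch points having each wild reduction type. The branch locus is arbitrary, and no totally ramified point is required. For polynomials, and more generally when a Hasse invariant of the branch locus is a unit, the answer is a product formula depending only on the ramification data and on the distances between the branch points. Otherwise these distances do not suffice, and the answer is given by the Newton polygon of an explicit power series. We compute this polygon unless a second invariant vanishes, which never happens for four branch points.

## §0 Introduction

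A cover of curves over a $p$-adic field has a minimal semi-stable model separating its ramified fibers. When the branch points and the ramification indices are fixed, there are finitely many covers. One would like to know which special fibers they have, and how often each one occurs. Tame theory answers this when the degree is less than $p$. Degree $p$ is the first case where it does not apply.

Zapponi [Z] described the models of the covers $\mathbf P^1\to\mathbf P^1$ of degree $p$ under two hypotheses: the cover is a polynomial, and its branch locus has simple reduction, so that branch points collide only in pairs. He found that the possible models are governed by the ramification data and the distances between the branch points.

Since then, Cohen, Temkin and Trushin [CTT] have described the wild locus of any cover of degree $p$ through its different function, and Ossen [O] has used this to compute models from an equation. Brezner and Temkin [BT] characterize the special fibers which lift, but their construction does not allow one to prescribe the target; Hippold [Hi] builds a moduli space from their results. For prescribed branch points, Wewers [W] counts the lifts of a special fiber when there are three of them. Four branch points are treated by Bouw and Wewers [BW] for certain Galois covers, and by Bouw and Osserman [BO] for covers of degree $p$ whose branch points are generic and have one ramified point each.

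Here we remove both hypotheses of [Z], and we also settle existence and multiplicities. There are three main results.

1. Apart from the covers whose local degrees are all less than $p$, each cover has a *depth* $c\in[0,1]$. Together with the branch datum, it determines the model of the target and the inseparable components (Theorem 4.2).
2. The positive depths and their multiplicities are read on the Newton polygon of a power series attached to the branch datum (Theorem 5.3). If a Hasse invariant $H$ is a unit, the only positive depth is $1$. If $h=v(H)>0$ and a second invariant $A$ is non-zero, the positive depths are $h$ and $1-h/p$ when $h<p/(p+1)$, and $p/(p+1)$ otherwise (Theorem 6.1).
3. The number of covers with a given reduction type is then given by a product over the components of the special fiber (Theorem 7.2).

For polynomials this is a closed answer for every branch locus (Corollary 7.4). We also find the exact range in which distances and ramification data determine the wild reduction types (Corollary 7.5). When $h>0$ and $A=0$, the answer is still given by the Newton polygon, but we have no closed form for it. Covering curves of positive genus are not considered.

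The proof begins by following the different along the tree of discs. This step is an explicit genus zero form of the local Riemann–Hurwitz formula of [CTT]; the connectedness of the locus of degree $p$, which it recovers, is due to Faber [F]. We then parametrize the lifts of Frobenius by their Wronskians, which leaves a single equation in one variable. The moment equations met on the way are those of Henrio [He], used in prime degree by Song, Wen and Zhang [SWZ]. Finally, we cut and paste tame discs, as in [ABBR], and count them with the formula of Goulden and Jackson [GJ]. Hasse invariants of the present kind appear in [Bo] and [BO], and Theorem 6.1 is modelled on the Katz–Lubin theory of the canonical subgroup [K].

## §1 Conventions and recollections

We enlarge $K$ so that it is algebraically closed and complete. Its valuation satisfies $v(p)=1$, and $R$, $\mathfrak p$, $k$ are its valuation ring, maximal ideal and residue field. The prime $p$ is odd, since in degree $2$ there is only the cover $X^2$. Covers are counted up to isomorphism over the target. We write $[F]_l$ for the coefficient of degree $l$ of a polynomial $F$, and $v(F)$ for the least valuation of a coefficient.

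We work on the Berkovich line (see [BR]). The point of type 2 attached to the disc $v(T-a)\ge\rho$ is written $D(a,\rho)$, and lengths are measured by $\rho$. A *direction* at a point $y$ of type 2 is a component of the complement of $y$; it is an open disc. We use the following standard facts.

**(1.1)** At each point $x$ of type 2, a cover $\beta$ of degree $p$ has a reduction $\overline\beta_x:\mathbf P^1_k\to\mathbf P^1_k$, of degree $d_x$. These degrees add up to $p$ in every fiber. Suppose that $d_x=p$, and choose coordinates in which $x$ and $\beta(x)$ are the Gauss points. Then $\beta=P/Q$ with $P,Q\in R[X]$ and $\overline P/\overline Q$ of degree $p$. The preimage of a direction at $\beta(x)$ is a union of directions at $x$, whose degrees are the ramification indices of $\overline\beta_x$.

**(1.2)** Under a finite map of discs of degree $d$, the preimage of a disc is a disjoint union of discs. If $d<p$, the Newton polygon shows that there are exactly $d-1$ critical points, counted with multiplicity. In that case a disc or a point containing all the critical values has connected preimage, because $n$ components would carry $d-n$ critical points.

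**(1.3)** Semi-stable models of a pointed line correspond to *vertex sets*. These are the finite sets of points of type 2 whose complement consists of open annuli with no marked point and open discs with at most one. The annuli correspond to the singular points, and their lengths are the thicknesses. A semi-stable model of a cover with branch locus $B$ is given by a vertex set for $(\mathbf P^1,B)$ whose preimage is a vertex set for $(\mathbf P^1,\beta^{-1}(B))$. Any finite set of points of type 2 is contained in such a set [ABBR]. If $d_x<p$ for all $x$, every vertex set for $(\mathbf P^1,B)$ has this property [Be, §6.3].

**(1.4)** Let $\nu_1,\dots,\nu_s$ be partitions of $d$ with $l_1,\dots,l_s$ parts, such that $\sum(d-l_i)=d-1$. Consider the polynomial covers of degree $d$ having these ramification indices above $s$ given finite points, the points of each fiber being labelled by the parts. By [GJ] and Riemann's existence theorem, their number, each weighted by $1/|\mathrm{Aut}|$, is
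$$d^{\,s-2}\prod_{i=1}^s(l_i-1)!.$$

## §2 Branch data. The center

A *branch datum* $\mathbf B$ consists of distinct points $\lambda_1,\dots,\lambda_r\in\mathbf P^1(K)$ and partitions $\mu_i=(e_{i1},\dots,e_{in_i})$ of $p$, whose *weights* $m_i=p-n_i$ are positive and satisfy
$$m_1+\dots+m_r=2p-2.$$
A cover with datum $\mathbf B$ is a rational function of degree $p$ with ramification indices $\mu_i$ above $\lambda_i$. We assume $r\ge3$, which only excludes $X^p$. Such a cover is not Galois, so it has no non-trivial automorphism. Let $\mathrm{Aut}\,\mu_i$ be the group permuting the equal parts of $\mu_i$, and put
$$G(\mathbf B)=p^{r-3}\prod_{i=1}^r\frac{(n_i-1)!}{|\mathrm{Aut}\,\mu_i|}.$$

Let $\Gamma$ be the convex hull of the $\lambda_i$. It is the metric intersection graph of the stable model of the branch locus, with an infinite *leg* added for each $\lambda_i$. The weight $m(U)$ of a disc $U$ is the sum of the $m_i$ with $\lambda_i\in U$.

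A *center* is a vertex of $\Gamma$ at which all directions have weight at most $p-1$. To find one, start at any vertex and follow a direction of weight at least $p$, as long as there is one. Such a direction contains two branch points, hence another vertex, and the walk never turns back.

We fix a center $y_0$. A direction is *outward* if it does not contain $y_0$. Unless otherwise stated, the coordinate $T$ is chosen so that $y_0$ is the Gauss point and all the $\lambda_i$ belong to $R^*$.

Let $\varphi$ be the function, piecewise affine on segments, which vanishes at $y_0$ and has slope $(p-1-m(U))/p$ in each direction $U$. For $a\in R$ and $\rho\ge0$,
$$p\,\varphi\bigl(D(a,\rho)\bigr)=(p-1)\rho-\sum_i m_i\min\{\rho,\,v(a-\lambda_i)\}.\tag{2.1}$$
On every ray issuing from $y_0$, the function $\varphi$ is convex and non-decreasing, with slopes less than $1$. It does not depend on the choice of the center, since it is constant between two centers.

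## §3 The depth of a cover

Let $\beta$ be a cover with datum $\mathbf B$, and let $\Omega$ be the set of points of type 2 which have only one preimage. If $y=D(b,\rho)\in\Omega$ has preimage $x=D(a,\sigma)$, the *different* is
$$\delta(y)=v_x(\beta')+\sigma-\rho,$$
where $v_x$ is the valuation attached to $x$. This expression vanishes for homographies, so it is independent of the coordinates. It is continuous along segments. In the coordinates of (1.1) it equals $v(P'Q-PQ')$. Hence $\delta(y)\ge0$, with equality if and only if $\overline\beta_x$ is separable.

**3.1 Lemma.** *Let $U$ be a direction at a point $y\in\Omega$. One of the following holds.*

*(a) The preimage of $U$ consists of $n\ge2$ discs. Then $m(U)=p-n$, $\delta(y)=0$, and $U$ does not meet $\Omega$.*

*(b) The preimage of $U$ is a disc. Then the points of type 2 of a short segment going from $y$ into $U$ belong to $\Omega$, and $\delta+\varphi$ is constant on them. Moreover $\delta(y)\le1$, with equality if $m(U)=p-1$.*

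*Proof.* In case (a) the discs have degree less than $p$, and the assertions follow from (1.1) and (1.2).

In case (b), take both discs to be the open unit disc and write $\beta=\sum_{i\ge1}a_iX^i$. The $a_i$ belong to $R$, and $a_p$ is the first unit among them. We have $\delta(y)=\min v(ia_i)\le v(pa_p)=1$. Since $\beta'$ has $m(U)$ zeros in the disc, this minimum is first reached at $i=m(U)+1$. In particular it equals $1$ if $m(U)=p-1$. For small $\sigma>0$, the point $D(0,\sigma)$ maps with degree $p$ to $D(0,p\sigma)$, where the different is $\delta(y)-(p-1-m(U))\sigma$. ∎

**3.2 Proposition.** *Suppose that $\Omega$ is not empty. Then $y_0\in\Omega$, the number $c=\delta(y_0)$ lies in $[0,1]$, and*
$$\Omega=\{y\text{ of type 2}\mid\varphi(y)\le c\},\qquad \delta=c-\varphi\ \text{ on }\Omega.$$
*If some direction at $y_0$ has weight $p-1$, then $c=1$.*

*Proof.* By (1.3), a segment can be cut, at finitely many points of type 2, into intervals on whose interiors the number of preimages is constant. If this number is $1$ inside an interval, it is $1$ at its ends. Therefore a walk which starts in $\Omega$ stays in $\Omega$, with $\delta+\varphi$ constant, as long as it takes directions of type (b).

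Walk from a point of $\Omega$ to $y_0$. Each direction taken has weight at least $p-1$, so it is of type (b). Thus $y_0\in\Omega$ and $\delta=c-\varphi$ on $\Omega$. In particular $\varphi\le c$ on $\Omega$.

Conversely, suppose that $\varphi(y)\le c$, and walk from $y_0$ to $y$. At a point where $\delta>0$, all directions are of type (b). At a point other than $y$ where $\delta=0$, the slope of $\varphi$ towards $y$ must be zero, so that direction has weight $p-1$ and is again of type (b). Hence $y\in\Omega$. The remaining assertions follow from Lemma 3.1 at $y_0$. ∎

We call $c$ the *depth* of $\beta$. It is the maximum of $\varphi$ on $\Omega$. The cover is *wild* if $c>0$, that is, if one of its reductions is inseparable. We write $N_c(\mathbf B)$ for the number of covers of depth $c$, and we put
$$\kappa_c(\mathbf B)=N_c(\mathbf B)/G(\mathbf B).$$

If $\Omega$ is empty, all the local degrees are less than $p$. By (1.3), the minimal model is then a tame cover of the stable model of the branch locus. We leave this classical case aside.

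## §4 Semi-stable model separating all the ramified fibers

Fix $c\in[0,1]\cap v(K^*)$. In view of Proposition 3.2, we allow $c=0$ only if no direction at $y_0$ has weight $p-1$. Then $\varphi$ has positive slope in every outward direction at a point where $\varphi=c$. Let $\Gamma_c$ be the tree obtained from $\Gamma$ by adding to its vertices the finitely many points of $\Gamma$ where $\varphi=c$.

**4.1 Definition.** A *reduction type of depth $c$* is a tree $\tau$ with a map to $\Gamma_c$ sending vertices, edges and legs to objects of the same kind. Each vertex, edge and leg of $\tau$ carries a positive integer, its degree, subject to the following conditions.

1. Let $w$ be a vertex, of degree $d_w$, and let $e$ be an edge or leg at its image. The degrees of the edges or legs at $w$ above $e$ add up to $d_w$. We denote their number by $n(w,e)$.
2. The degrees of the legs above $\lambda_i$ form the partition $\mu_i$.
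3. A vertex with $\varphi\le c$ has exactly one preimage, of degree $p$.
4. If $w$ lies above a vertex with $\varphi>c$, then $n(w,e)=1$ for the edge $e$ leading to $y_0$, and $\sum_e(d_w-n(w,e))=d_w-1$, the sum being taken over the other edges and legs.

Isomorphisms of reduction types preserve degrees and induce the identity on $\Gamma_c$.

**4.2 Theorem.** *Let $\beta$ be a cover of depth $c\ge0$, with arbitrary branch datum. Its minimal semi-stable model $\mathcal X\to\mathcal Y$ separating the ramified fibers is as follows.*

1. *The metric intersection graph of $\mathcal Y_k$ is $\Gamma_c$.*
2. *The intersection graph of $\mathcal X_k$, with the local degrees, is a reduction type of depth $c$. An edge of degree $d$ above an edge of length $\ell$ has thickness $\ell/d$.*
3. *Above a vertex with $\varphi<c$, the map is purely inseparable.*
4. *Above a vertex with $\varphi=c$, it is separable of degree $p$. If $c>0$, it is wildly ramified exactly at the singular point leading to $y_0$. If $c=0$, it is tame.*
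5. *Above a vertex with $\varphi>c$, it is a disjoint union of at least two tame polynomial covers.*

*Proof.* We check that the preimage of the vertex set of $\Gamma_c$ is a vertex set. Let $U$ be an outward direction at a vertex $y$. If $U$ contains no vertex, it is a component of the complement of the vertex set. Otherwise it begins with an edge, whose annulus is $U\setminus E$, where $E$ is a closed disc containing all the branch points of $U$.

Suppose that $\varphi(y)<c$. Then $U$ is of type (b). If it begins with a leg, $\varphi$ is bounded on that leg, so the branch point has weight $p-1$ and a single preimage. If it begins with an edge, the other end belongs to $\Omega$, and the direction from that end towards $y$ is also of type (b). Hence the preimage of $U\setminus E$ is one annulus, of degree $p$.

Suppose that $\varphi(y)\ge c$. Then $U$ lies in an outward direction at a vertex where $\varphi=c$. By Proposition 3.2 this direction does not meet $\Omega$, so it is of type (a). Thus $\beta^{-1}(U)$ is a union of at least two discs, each of degree less than $p$. If $U$ begins with a leg, (1.2) shows that each disc contains one point of the ramified fiber. If $U$ begins with an edge, each disc contains one closed disc above $E$, hence one annulus above $U\setminus E$. Counting the critical points in this closed disc gives condition 4 of Definition 4.1.

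We have obtained a semi-stable model, and assertions 2 to 5 follow from this description and from $\delta=c-\varphi$.

Every model contains the vertices of $\Gamma$. Suppose that $c>0$ and that $y\in\Gamma$ satisfies $\varphi(y)=c$. At the preimage of $y$, at least three directions meet the ramified fibers: one leading to the preimage of $y_0$, and at least two others. So $y$ also belongs to every model. This proves minimality. ∎

## §5 Normalized models. Construction of the series $\Phi$

We now look for the depths which occur. Consider polynomials
$$P=X^p+\sum_{i=1}^{p-1}a_iX^i,\qquad Q=1+\sum_{j=1}^{p-1}b_jX^j,\tag{5.1}$$
and their Wronskian $W=P'Q-PQ'$. Up to terms of degree two in the $a_i$ and $b_j$,
$$[W]_{i-1}=ia_i,\qquad [W]_{p-1}=p,\qquad [W]_{p-1+j}=(p-j)b_j.\tag{5.2}$$
By the formal inverse function theorem, the $a_i$ and $b_j$ are power series over $\mathbf Z_p$, without constant term, in the $[W]_l$ with $l\neq p-1$. This change of variables is a bijection of $\mathfrak p^{2p-2}$.

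Introduce variables $z$ and $x=(x_{ij})$, one $x_{ij}$ for each part $e_{ij}$, and set
$$P_i=\prod_j(X-x_{ij})^{e_{ij}},\qquad F_i=\prod_j(X-x_{ij})^{e_{ij}-1},\qquad F=\prod_iF_i.$$
Substitute $z[F]_l$ for $[W]_l$, for all $l\ne p-1$. We get polynomials $P,Q$ of the form (5.1) over $\mathbf Z_p[x][[z]]$, congruent to $X^p$ and $1$ modulo $z$, such that
$$W=zF+\varepsilon X^{p-1},\qquad \varepsilon\equiv p-z[F]_{p-1}\pmod{z^2}.\tag{5.3}$$

Put $D_i=P-\lambda_iQ-P_i$. Let $\mathcal A$ be the quotient of $R[x][[z]]$ by the relations
$$[D_i]_{p-1}=\dots=[D_i]_{m_i+1}=0,\qquad[D_i]_0=0\qquad(1\le i\le r).\tag{5.4}$$
There are $n_i$ relations for each $i$.

**5.1 Lemma.** *The $R[[z]]$-module $\mathcal A$ is free of rank $\Lambda=p^r\prod_i(n_i-1)!$, with a basis consisting of polynomials in $x$. Over $k$, and for $z=0$, the only solution of (5.4) is given by $x_{ij}^p=\overline\lambda_i$.*

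*Proof.* Write $P_i=\sum_l(-1)^l\sigma_{il}X^{p-l}$, so that $\sigma_{il}$ is a form of degree $l$. Modulo $z$ and up to sign, the left sides of (5.4) are $\sigma_{i1},\dots,\sigma_{i,n_i-1}$ and $\sigma_{ip}-\lambda_i$.

Suppose that $\sigma_{i1},\dots,\sigma_{i,n_i-1}$ vanish at a point over $k$. Newton's identities and $\sum_je_{ij}=p$ give $\sum_je_{ij}x_{ij}^l=0$ for $0\le l<n_i$. By the Vandermonde determinant, every root of $P_i$ has multiplicity divisible by $p$. Hence $x_{i1}=\dots=x_{in_i}$ and $\sigma_{ip}=x_{i1}^p$. This proves the second assertion.

It also shows that the forms $\sigma_{i1},\dots,\sigma_{i,n_i-1},\sigma_{ip}$, for $1\le i\le r$, are a homogeneous system of parameters of $\mathbf F_p[x]$. This ring is therefore free over the polynomial ring they generate, of rank the product $\Lambda$ of their degrees. A homogeneous basis lifts to $\mathbf Z_p$, by Nakayama's lemma in each degree, and then to $R$.

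Now send new variables $t$ to the left sides of (5.4). The same elements form a basis of $R[x][[z]]$ over $R[t][[z]]$, since they do so modulo $z$ and both rings are $z$-adically complete without $z$-torsion. Setting $t=0$ gives the result. ∎

**5.2 Lemma.** *All the coefficients of $D_i$ belong to $\varepsilon\mathcal A$.*

*Proof.* Work over $\mathcal A/\varepsilon\mathcal A$. By (5.4), $D_i$ is a combination of $X,\dots,X^{m_i}$. Moreover
$$D_i'Q-D_iQ'=zF-(P_i'Q-P_iQ')$$
is divisible by $F_i$, which is monic of degree $m_i$. On the span of $X,\dots,X^{m_i}$, the linear map $D\mapsto D'Q-DQ'\bmod F_i$ has determinant congruent to $m_i!$ modulo $z$. This is a unit because $m_i<p$. Hence $D_i=0$. ∎

Define
$$\Phi(z)=\mathrm{Norm}_{\mathcal A/R[[z]]}(\varepsilon)\in R[[z]].$$
We have $\Phi(0)=p^\Lambda$. Each coefficient of $\Phi$ is obtained from $\mathbf B$ by a finite computation.

**5.3 Theorem.** *For every branch datum and every $c>0$, the number of zeros of $\Phi$ of valuation $c$, counted with multiplicity, is $\Lambda\,\kappa_c(\mathbf B)$.*

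*Proof.* A *normalized model* is a pair (5.1) with $a_i,b_j\in\mathfrak p$ such that $P/Q$ has datum $\mathbf B$, together with a labelling $x_{ij}$ of the ramified fibers. It defines a wild cover.

Conversely, let $\beta$ be wild. Its $p$ zeros lie in one direction at the preimage of $y_0$, and its $p$ poles in another. Place one zero at $0$ and one pole at $\infty$. Exactly $p$ scalings of the coordinate then give the form (5.1), and its reduction is $X^p$. As $\beta$ has no automorphisms, it has $p^3\prod|\mathrm{Aut}\,\mu_i|=\Lambda/G(\mathbf B)$ normalized models.

For a normalized model we have $P-\lambda_iQ=P_i$, so $x_{ij}\in R$. Also $W=z_0F$, where $v(z_0)$ is the depth. By the bijectivity noted after (5.2), the pair $(P,Q)$ is the value of the universal pair at $(x,z_0)$. We thus get a $K$-point of $\mathcal A/\varepsilon\mathcal A$ above $z_0\in\mathfrak p$.

Conversely, such a point has values in $R$ by Lemma 5.1, and satisfies $P-\lambda_iQ=P_i$ by Lemma 5.2. The function $P/Q$ has degree $p$, and its ramification above $\lambda_i$ is at least $m_i$. The Riemann–Hurwitz formula forces equality. So the $x_{ij}$ are distinct, and we have a normalized model.

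The order of $\Phi$ at $z_0$ is the dimension of the $K$-algebra $(\mathcal A/\varepsilon\mathcal A)\otimes_{R[[z]]}K[[z-z_0]]$. It remains to prove that this algebra is reduced. Denote a tangent vector at one of its points by a dot. The polynomial
$$\dot PQ-P\dot Q=\dot P_iQ-P_i\dot Q$$
has degree at most $2p-1$. It is divisible by $X$ and by every $F_i$, and these are pairwise coprime. It is therefore equal to $\theta XW$ for some $\theta\in K$, so that
$$(\dot P-\theta XP')\,Q=(\dot Q-\theta XQ')\,P.$$
As $P$ and $Q$ are coprime, $\dot P-\theta XP'=\eta P$ and $\dot Q-\theta XQ'=\eta Q$ for a constant $\eta$. The second identity at $X=0$ gives $\eta=0$, and the leading term of the first gives $p\theta=0$. Hence $\dot P=\dot Q=0$. It follows that $\dot P_i=0$ and $\dot W=0$, whence $\dot x=0$ and $\dot z=0$. ∎

## §6 Ordinary and supersingular branch loci

Put
$$f(T)=\prod_i(T-\lambda_i)^{m_i},\qquad H=[f]_{p-1},\qquad h=v(H)\in[0,\infty].$$
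We call $H$ the *Hasse invariant*. The datum is *ordinary* if $h=0$, and *supersingular* otherwise.

In the supersingular case, $\overline f=u_0+T^pu$ with $\deg u_0\le\deg u=p-2$, and $\overline f$ has the primitive $g=\sum_{l\ne p-1}[\overline f]_lT^{l+1}/(l+1)$. We then set
$$A=\sum_im_i\,g(\overline\lambda_i)\,u(\overline\lambda_i)^p\in k.$$
This element depends only on $\overline f$.

**6.1 Theorem.** *Write $G=G(\mathbf B)$.*

1. *If $\mathbf B$ is ordinary, there are exactly $G$ wild covers, all of depth $1$.*
2. *If $0<h<p/(p+1)$, there are exactly $G$ covers of depth $1-h/p$, and the other wild covers have depth at most $h$. If $A\ne0$, there are $G/p$ others, all of depth $h$.*
3. *If $h\ge p/(p+1)$, all depths are at most $p/(p+1)$. If $A\neq0$, there are $G+G/p$ wild covers, all of depth $p/(p+1)$.*
4. *If $h>0$ and $A=0$, there are more than $G+G/p$ wild covers.*

*Proof.* For $s>0$, let $\mathcal N(s)=\min_n\{v([\Phi]_n)+ns\}$. By Theorem 5.3, the slope of $\mathcal N/\Lambda$ drops by $\kappa_c$ at $s=c$. Outside a discrete set of values of $s$, we have $\mathcal N(s)=v(\Phi(z))$ whenever $v(z)=s$.

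Fix $z\in\mathfrak p$ of valuation $s$. Then $\Phi(z)$ is the product of the values of $\varepsilon$ at the $\Lambda$ solutions $x$ of (5.4), counted with multiplicity. These solutions are integral and satisfy $\overline x_{ij}^{\,p}=\overline\lambda_i$, so that $[F]_{p-1}^p\equiv H\pmod{\mathfrak p}$. By (5.3), we have $v(\varepsilon)=1$ if $s>1$, and $v(\varepsilon)=s$ if $s<1$ and $h=0$. This proves assertion 1.

Suppose now that $h>0$ and $s<1$. The congruences below are modulo $z\mathfrak p$, an ideal which contains $p$, $z^2$ and $\varepsilon$. By (5.2), for $\xi\in R$,
$$\frac{P(\xi)}{Q(\xi)}\equiv\xi^p+z\sum_{l\ne p-1}\frac{[F]_l}{l+1}\,\xi^{l+1}.$$
By Lemma 5.2, the left side is congruent to $\lambda_i$ for $\xi=x_{ij}$. Hence $x_{ij}^p\equiv\lambda_i-z\gamma_i$, where $\gamma_i$ is a lift of $g(\overline\lambda_i)^{1/p}$. Consequently
$$[F]_{p-1}^p\equiv\Bigl[\prod_i(T-\lambda_i+z\gamma_i)^{m_i}\Bigr]_{p-1}\equiv H+z\sum_im_i\gamma_i\Bigl[\frac f{T-\lambda_i}\Bigr]_{p-1}.$$
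The last coefficient is $\sum_{l\ge p}[f]_l\lambda_i^{l-p}$, which reduces to $u(\overline\lambda_i)$. Let $\alpha$ be a lift of $A^{1/p}$. Dividing the congruence in (5.3) by $z$ and raising to the power $p$, we obtain
$$(\varepsilon/z)^p\equiv(p/z)^p-H-\alpha z\pmod{z\mathfrak p}.\tag{6.1}$$

If $A\ne0$, it follows that
$$\mathcal N(s)/\Lambda=\min\{1,\ s+h/p,\ s+s/p\}$$
for all $s>0$. If $A=0$, the same formula holds for $s>\min\{h,p/(p+1)\}$. Reading off the changes of slope gives assertions 2 and 3.

For assertion 4, we first show that the image of $\Phi$ in $k[[z]]$ is non-zero. Otherwise $\mathcal A/\varepsilon\mathcal A$ has a point over the completed algebraic closure $L$ of $k((z))$. This point gives a function $P/Q\in L(X)$ of degree $p$, with $W=zF$, whose $z$-adic reduction is $X^p$. Its branch points $\overline\lambda_i$ lie in $k$.

Since $x_{ij}$ reduces to $\overline\lambda_i^{1/p}$ and $y_0$ is a center, each of the $2p-2$ zeros of $W$ has multiplicity less than $p$. So $P/Q$ is separable and tame. The tame fundamental group is invariant under extension of algebraically closed fields [G, XIII], so this cover is isomorphic to one defined over $k$. Its reduction above the Gauss point is then separable, a contradiction.

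Thus $\Phi$ has a finite number $Z$ of zeros in $\mathfrak p$, and $\mathcal N(s)=Zs$ for small $s$. If $A=0$, then (6.1) gives $v(\varepsilon)>s+s/p$ for small $s$. Hence $Z>\Lambda(1+1/p)$. ∎

The theorem shows that being ordinary, and the non-vanishing of $A$, do not depend on the choices made in §2. To see when these conditions hold, let $t_1,\dots,t_q$ be the distinct residues of the $\lambda_i$, and write $\overline f=\prod(T-t_j)^{M_j}$. Thus $q\ge3$ is the valence of the center, and $1\le M_j\le p-1$.

**6.2 Proposition.**

1. *If $q=3$, or if some $M_j$ equals $p-1$, then $\mathbf B$ is ordinary.*
2. *If $q=4$ and $\mathbf B$ is supersingular, then $A\ne0$.*
3. *If $q\ge4$ and all $M_j<p-1$, there are both ordinary and supersingular data having the same metric tree and partitions as $\mathbf B$.*

*Proof.* If $M_j=p-1$, the expansion of $\overline f$ at $t_j$ has a term of degree $p-1$. So $\overline f$ has no primitive, and $\mathbf B$ is ordinary.

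Suppose that $\mathbf B$ is supersingular, and consider
$$\Delta=\overline f'u-\overline fu'=u_0'u-u_0u',$$
which has degree at most $2p-6$. If $\Delta=0$, then $\overline f/u$ is a $p$-th power, so the order of $u$ at $t_j$ is congruent to $M_j$ modulo $p$. Then $\overline f$ divides $u$, which is absurd. So $\Delta\ne0$. Its order at $t_j$ is at least $M_j-1$, and at least $M_j$ if $u(t_j)=0$. Comparing degrees gives $q\ge4$, which proves assertion 1. It also shows that all $u(t_j)$ are non-zero when $q=4$.

The residue theorem applied to $T^l\Delta\,dT/\overline f$ gives
$$\sum_jM_ju(t_j)\,t_j^l=0\qquad(l=0,1,2).\tag{6.2}$$
Let $q=4$. The hyperplane of $k^4$ orthogonal to the non-zero vector $(M_ju(t_j)^p)_j$ is then spanned by the values of $1,T^p,T^{2p}$ at the $t_j$. If $A=0$, we can therefore subtract from $g$ a combination of these three monomials so that it vanishes at every $t_j$. The result is a primitive of $\overline f$ of degree at most $2p$, with a zero of order at least $M_j+1$ at each $t_j$. This is impossible, since $\sum(M_j+1)=2p+2$. Assertion 2 follows.

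For assertion 3, regard
$$\overline H=\sum_{l_1+\dots+l_q=p-1}\ \prod_j\binom{M_j}{l_j}t_j^{l_j}$$
as a polynomial in the $t_j$. Every term with $0\le l_j\le M_j$ is non-zero, so its degree in $t_1$ is $M_1$. It is invariant under simultaneous translation, because $p$ divides $\binom l{p-1}$ for $p\le l\le2p-2$. Setting $t_j=0$ then shows that its order along $t_1=t_j$ is $\max\{0,M_1+M_j-p+1\}$.

The sum of these orders is less than $M_1$. This is clear if at most one of them is positive. If $a\ge2$ of them are positive, their sum is at most $M_1-(a-2)(p-1-M_1)$, and this bound is strict for $a=2$ because $q\ge4$.

Hence $\overline H$ is non-zero and has an irreducible factor which is not a difference $t_i-t_j$. It therefore takes both zero and non-zero values at tuples of distinct elements, which we may translate into $k^*$. Translating the $q$ clusters of branch points separately realizes any such tuple without changing the metric tree. ∎

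**6.3 Corollary.** *Suppose that the $\overline\lambda_i$ are distinct and that no $\mu_i$ equals $(p)$. Let $\mathrm{Hur}$ be the number of covers with datum $\mathbf B$ in characteristic zero. The number of separable covers over $k$ with datum $(\overline\lambda_i,\mu_i)$ is*
$$N_0(\mathbf B)=\mathrm{Hur}-G\sum_{c>0}\kappa_c(\mathbf B).$$
*It is constant on ordinary configurations, and drops by at least $G/p$ on supersingular ones. The drop equals $G/p$ if and only if $A\ne0$, which is always the case for $r=4$.*

*Proof.* If $\Omega$ were empty, (1.3) would make $\beta^{-1}(y_0)$ a vertex set with no annulus in its complement. It would be a single point, a contradiction. So every cover which is not wild has depth $0$, and has good tame reduction by Theorem 4.2. Conversely, a tame cover lifts uniquely once its branch points are lifted [G, XIII]. Now apply Theorem 6.1 and Proposition 6.2. ∎

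For four single cycles we have $G=p$. We recover [BO, Theorem 1.1], and we obtain the drop by one at supersingular values which is announced without proof in [BO, §8].

## §7 The number of covers having a given reduction type

### a) Tame discs

Let $U$ be an open disc, with a coordinate $T$ identifying it with the open unit disc. A *tame piece* is a finite cover $Y\to U$ which is a disjoint union of numbered open discs, each of degree less than $p$.

**7.1 Lemma.**

1. *For $d<p$, restriction to $U$ is an equivalence from the polynomial covers of degree $d$ whose finite branch points lie in $U$ to the connected tame pieces of degree $d$.*
2. *Let $Y$ and $Y'$ be tame pieces with the same list of degrees, of sum $p$. There is a bijection between the covers $\beta:\mathbf P^1\to\mathbf P^1$ equipped with a $U$-isomorphism $\beta^{-1}(U)\cong Y$ and those equipped with a $U$-isomorphism $\beta^{-1}(U)\cong Y'$. It does not change the cover outside a closed disc of $U$.*

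*Proof.* Let $C$ be a thin annulus $0<v(T)<\eta$. Above $C$, a disc of degree $d$ has an equation $T=aX^d(1+\theta)$ with $|\theta|<1$. As $d$ is prime to $p$, we can extract a $d$-th root of $a(1+\theta)$, and the equation becomes $T=S^d$. Let $U^*=(\mathbf P^1\setminus U)\cup C$.

Glue a connected tame piece along $C$ to the cover $T=S^d$ of $U^*$. The result is a finite cover of $\mathbf P^1$, algebraic by GAGA. It has genus zero by (1.2) and the Riemann–Hurwitz formula, so it is a polynomial cover. Conversely, for a polynomial as in the statement, the preimage of $U$ is one disc by (1.2). The same root extraction identifies its restriction to $U^*$ with $T=S^d$. Isomorphisms over $C$ multiply $S$ by a root of unity, so they extend uniquely over $U^*$. This proves assertion 1.

For assertion 2, fix an isomorphism between $Y$ and $Y'$ over $C$ respecting the numbering, and use it to glue $\beta^{-1}(U^*)$ to $Y'$. The new cover is connected and has the same total ramification, hence genus zero. The inverse isomorphism gives the inverse construction. ∎

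### b) The product formula

Let $\tau$ be a reduction type of depth $c$, and let $N(\tau)$ be the number of covers with datum $\mathbf B$ having this type. Define the *contracted datum* $\mathbf B_\tau$ as follows. In each outward direction of $\Gamma_c$ at a vertex where $\varphi=c$, keep only one branch point. Give it the partition formed by the degrees above the edge or leg which enters that direction. The remaining branch points, which are totally ramified, are unchanged. The point $y_0$ is still a center.

For a vertex $w$ of $\tau$, let $\mathrm{val}(w)$ be the number of edges and legs at its image in $\Gamma_c$.

**7.2 Theorem.** *For every branch datum and every reduction type $\tau$ of depth $c\ge0$,*
$$N(\tau)=\frac{\kappa_c(\mathbf B_\tau)}{p\,|\mathrm{Aut}\,\tau|}\ \prod_w\Bigl(d_w^{\,\mathrm{val}(w)-2}\prod_e\bigl(n(w,e)-1\bigr)!\Bigr).\tag{7.1}$$
*Here $w$ runs over the vertices of $\tau$, and $e$ over the edges and legs at the image of $w$. The factor $\kappa_c(\mathbf B_\tau)$ is given by Theorem 5.3 if $c>0$, and by Corollary 6.3 if $c=0$.*

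*Proof.* Since our covers have no automorphisms, $M(\tau)=|\mathrm{Aut}\,\tau|\,N(\tau)$ is the number of *marked* covers, that is, covers with an identification of their type with $\tau$. We use induction on the number of vertices of $\Gamma_c$ where $\varphi>c$.

If there is none, then $\mathbf B_\tau=\mathbf B$. Moreover $\tau$ is the only type of depth $c$, and $\mathrm{Aut}\,\tau=\prod\mathrm{Aut}\,\mu_i$. So $M(\tau)=\kappa_c\,p^{r-3}\prod(n_i-1)!$. This is (7.1), because $\sum_w(\mathrm{val}(w)-2)=r-2$.

Otherwise, choose a vertex $y$ with $\varphi(y)>c$ which has no outward edge. Let $s$ be the number of its legs. Let $U$ be the direction containing $y$ at the preceding vertex. Replace the $s$ branch points of $U$ by one of them, with partition $(d_w)$, where $w$ runs over the vertices above $y$. By condition 4 of Definition 4.1, the weight of $U$ is unchanged. It is at most $p-2$, so there are at least two such $w$, and all $d_w<p$.

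In $\tau$, replace each of these vertices, with its edge and its legs, by one leg of degree $d_w$. We obtain a type $\tau'$ of depth $c$ for the new datum. We may choose the point which is kept so that $\mathbf B_{\tau'}=\mathbf B_\tau$.

A marked cover of type $\tau$ restricts over $U$ to a tame piece $Y$, whose components are numbered by the $w$ and whose ramified fibers are labelled by the legs. By Lemma 7.1(1) and (1.4), the labelled pieces having the prescribed ramification satisfy
$$\sum_Y\frac1{|\mathrm{Aut}\,Y|}=\prod_{w\mapsto y}d_w^{\,s-2}\prod_e\bigl(n(w,e)-1\bigr)!.$$
By (1.2), each component of each such piece has exactly one point above $y$. For $\tau'$ there is only one piece $Y'$, the union of the cyclic covers of degrees $d_w$. It has $\prod d_w$ automorphisms.

Apply Lemma 7.1(2) to $Y$ and $Y'$. Neither $\Omega$ nor $\varphi$ changes outside $U$, and $\Omega$ does not meet $U$. So the depth is preserved, as well as the marking outside $U$. Hence, for each $Y$, the number of marked covers of type $\tau$ equipped with a compatible isomorphism to $Y$ is $M(\tau')\prod d_w$. Dividing by $|\mathrm{Aut}\,Y|$ and summing, we find
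$$M(\tau)=M(\tau')\prod_{w\mapsto y}d_w^{\,s-1}\prod_e\bigl(n(w,e)-1\bigr)!.$$
Since $s-1=\mathrm{val}(w)-2$, the induction is complete. ∎

### c) Consequences

**7.3 Corollary.** *Suppose that $\mathbf B$ is ordinary or that $A\ne0$. This holds whenever the center has valence at most four. For $c>0$, the factor $\kappa_c(\mathbf B_\tau)$ in (7.1) is*
$$\begin{cases}1&\text{if }h<p/(p+1)\text{ and }c=1-h/p,\\ 1/p&\text{if }h<p/(p+1)\text{ and }c=h,\\ 1+1/p&\text{if }h\ge p/(p+1)\text{ and }c=p/(p+1),\\ 0&\text{otherwise.}\end{cases}$$
*In the first three cases, every reduction type of depth $c$ occurs with the given branch points.*

*Proof.* The slopes of $\varphi$ are less than $1$, so a vertex $D(a,\rho)$ where $\varphi=c$ has $\rho>c$. Passing to $\mathbf B_\tau$ therefore leaves $\overline f$ unchanged, and changes $H$ by an element of valuation greater than $c$.

The three conditions in the statement read $h=p(1-c)<c$, $h=c$ and $h\ge c$, according as $c$ is greater than, less than or equal to $p/(p+1)$. None of them is affected by this change. Apply Theorem 6.1 to $\mathbf B_\tau$. ∎

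**7.4 Corollary.** *Suppose that one of the $\mu_i$ equals $(p)$, the branch locus being arbitrary. Then every cover has depth $1$. Every reduction type of depth $1$ occurs, and the number of covers having it is given by (7.1) with $\kappa_1=1$.*

*Proof.* The cover is a polynomial, so $\Omega$ contains the points attached to large discs. The direction at $y_0$ containing the totally ramified point has weight $p-1$. Apply Propositions 3.2 and 6.2 and Corollary 7.3. ∎

In the normalization of [Z], the point $\infty$ is totally ramified, and the other branch points are integral and include $0$ and $1$. The Gauss point is then a center, and (2.1) holds with the sum taken over the finite branch points.

Towards a branch point which is alone in its residue class, $\varphi$ reaches $1$ at distance $p/(n_i-1)$. Towards an isolated pair, its slope is $(n_i+n_j-p-1)/p$. The three cases of [Z, Theorems 7.1, 7.3 and 7.5] are those where the vertex separating the pair has $\varphi<1$, $\varphi=1$ and $\varphi>1$.

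**7.5 Corollary.** *Fix the metric tree $\Gamma$ and the partitions $\mu_i$. The set of reduction types of wild covers is independent of the position of the branch points if and only if the center has valence three or has a direction of weight $p-1$. In that case the multiplicities are also independent of the position.*

*Proof.* Under this condition all the data are ordinary, and Corollary 7.3 applies. Otherwise Proposition 6.2 provides an ordinary datum and a supersingular one. By Theorem 6.1, the first has covers of depth $1$ and the second has none. Here $\varphi$ is unbounded on every leg, so the depth can be read on the model: it is the largest value of $\varphi$ at a vertex with one preimage. ∎

## §8 Three examples

**a) A branch locus without simple reduction.** Take $p=5$ and consider polynomials with four simple critical values $1,\lambda_1,\lambda_2,\lambda_3$, where $\lambda_i\in\mathfrak p$ and $v(\lambda_i-\lambda_j)=\rho$ for $i\ne j$. There are $G=25$ covers. The vertex $y$ separating the $\lambda_i$ has $\varphi(y)=\rho/5$.

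If $\rho\le5$, all the covers have the same type. The component above $y$ is inseparable for $\rho<5$ and separable for $\rho=5$. If $\rho>5$, there are two components above $y$, and there are four types. One has degrees $(4,1)$, and (7.1) gives $16$ covers. The other three have degrees $(3,2)$, according to which $\lambda_i$ is a branch point of the component of degree $2$. Each of them gives $3$ covers, and $16+3\cdot3=25$.

**b) Isogenies.** Let $r=4$ and $\mu_i=(2,\dots,2,1)$ for all $i$. The covers are the quotients by $\pm1$ of the $p+1$ isogenies of degree $p$ onto the elliptic curve $Y^2=\prod(T-\lambda_i)$. Here $G=p$, and $H$ lifts the classical Hasse invariant.

For $0<h<p/(p+1)$, Theorem 6.1 gives $p$ covers of depth $1-h/p$ and one of depth $h$. For larger $h$, all $p+1$ covers have depth $p/(p+1)$. This agrees with the range in which the canonical subgroup exists [K].

**c) Five branch points with $A=0$.** Take $p=7$, $\lambda_i=i$ for $1\le i\le5$, and any partitions of weights $(2,4,2,2,2)$. With $S=T-2$,
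$$\overline f=S^4+3S^5+5S^7+5S^8+2S^9+4S^{11}+S^{12}.$$
There is no term in $S^6$, so the datum is supersingular, and $u=5+5S+2S^2+4S^4+S^5$. By (6.2), we may compute $A$ with the primitive obtained by integrating term by term in $S$.

At $T=1,\dots,5$, this primitive takes the values $2,0,4,2,2$, and $u$ takes the values $5,5,3,0,3$. Thus $A=2(10+12+6)=0$ in $\mathbf F_7$. By Theorem 6.1(4), there are more than $G+G/p$ wild covers. The bound four in Corollary 7.3 therefore cannot be raised.
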